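\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fru}{\mathfrak{u}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Linear periods and highest derivatives]{Linear Periods and Highest Derivatives of Unitary Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $p$-adic field. C.~Yang determined the irreducible unitary representations of $\GL_{2n}(F)$ that carry a nonzero linear period. We give a short proof of his classification, including the criterion for Speh representations. The iterated highest derivatives of such a representation still carry a linear period, possibly twisted, and the classification follows by counting the factors of their standard modules. The geometric lemma is needed only for standard modules, where one identity among central exponents rules out all the unwanted orbits.
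\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Fix a non-Archimedean local field $F$ of characteristic zero, and write $G_n=\GL_n(F)$. For $p+q=n$, let $H_{p,q}\cong G_p\times G_q$ be the block diagonal subgroup of $G_n$. A smooth complex representation $\pi$ of $G_n$ is \emph{$(H_{p,q},\chi)$-distinguished} if $\Hom_{H_{p,q}}(\pi,\chi)\neq0$. We call $\pi$ simply \emph{distinguished} if this holds with $p=q$ and $\chi$ trivial. The invariant forms are then the linear periods of $\pi$.

Jacquet and Rallis \cite{JR} showed that an irreducible distinguished representation is self-dual. Matringe classified the distinguished square-integrable and generic representations \cite{MatJNT,MatBF}. The unitary dual was treated by Yang \cite[Theorems 1.1 and 1.2]{Yang}, who proved the two theorems below. The notation is recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:speh}
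Let $\delta$ be a square-integrable representation of $G_d$, $d>1$, and let $k\geqslant1$ with $dk=2n$. The Speh representation $\Sp(\delta,k)$ is $H_{n,n}$-distinguished if and only if $d$ is even and $\delta$ is $H_{d/2,d/2}$-distinguished.
\end{thm}

\begin{thm}\label{thm:unitary}
Let $\pi$ be an irreducible unitary representation of $G_{2n}$. Then $\pi$ is $H_{n,n}$-distinguished if and only if $\pi\cong\pi^\vee$ and the Arthur part of $\pi$ can be written as
\begin{equation}\label{eq:form}
(\sigma_1\times\sigma_1^\vee)\times\cdots\times(\sigma_r\times\sigma_r^\vee)\times\sigma_{r+1}\times\cdots\times\sigma_s,
\end{equation}
where all the $\sigma_i$ are Speh representations and $\sigma_{r+1},\dots,\sigma_s$ are distinguished.
\end{thm}

The purpose of this paper is to give a simpler proof of both theorems.

\subsection{Remarks on the method of the proof}

In \cite{Yang} the geometric lemma is applied to products of Speh representations. Their Jacquet modules involve more general ladder representations, and most of the work is a case analysis of twisted periods of those. We avoid this analysis altogether.

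We enlarge the class of distinguished representations, which we call of \emph{type $0$}, by a companion class of \emph{type $1$}, and prove two statements.
\begin{itemize}
\item[(a)] If an irreducible unitary representation has type $c\in\{0,1\}$, then its highest shifted derivative has type $1-c$ (Proposition~\ref{prop:descent}).
\item[(b)] If a standard module has type $c$, then its factors are paired by duality, except for some factors which themselves have type $c$ (Proposition~\ref{prop:standard}).
\end{itemize}
Taking the highest shifted derivative replaces each $\Sp(\delta,k)$ by $\Sp(\delta,k-1)$. So if $N_j$ counts the occurrences of $\delta$ in the standard module of the $j$-th iterated derivative of $\pi$, then $\Sp(\delta,k)$ occurs in $\pi$ exactly $N_{k-1}-N_{k+1}$ times. Statements (a) and (b) control the parity of these numbers, and this gives the necessary conditions. Statement (b) also gives the existence of periods on Speh representations.

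Several ideas come from earlier work. The use of Bernstein's positivity theorem in (a) is taken from Matringe's treatment of Galois periods \cite{MatPJM}. For a single Speh representation, a descent alternating between two characters is already in \cite[\S6.3]{Yang}. The construction of the period on a Speh representation, from an open orbit and the kernel of the Langlands quotient map, follows \cite[\S7.1]{Yang}. Standard modules with linear periods, including twisted ones, were classified in \cite[\S3]{ALMSY}, after Suzuki's work \cite{Suz} on the non-split case, so we claim no novelty for the statement (b). What we add is the descent (a) for all unitary representations, the counting argument, and a direct proof of (b) by the identity \eqref{eq:identity}, which is in the spirit of Casselman's square-integrability criterion.

No result of \cite{Yang} or \cite{ALMSY} is used. The facts about periods that we quote are the theorem of Jacquet and Rallis, the square-integrable case, the geometric lemma, and the open and closed orbit constructions.

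Section~\ref{sec:prelim} recalls the representation theory of $G_n$. Statement (a) is proved in Section~\ref{sec:dist}, and statement (b) in Sections~\ref{sec:orbits} and~\ref{sec:standard}. The two theorems are deduced in Section~\ref{sec:unitary}.

\section{Preliminaries}\label{sec:prelim}

We write $\nu=|\det|$, and use $\times$ for normalized parabolic induction. Jacquet modules are also normalized. The \emph{degree} of a representation of $G_n$ is $n$. The trivial character of $G_n$ is $\one_n$, and $G_0$ is the trivial group. If $\pi$ has a central character $\omega$, its \emph{central exponent} $E(\pi)\in\BR$ is defined by $|\omega(z)|=|z|^{E(\pi)}$. We put $E(\one_0)=0$. The modulus character of a group $Q$ is $\delta_Q$.

\subsection{Langlands classification}\label{sec:langlands}

Let $\rho$ be a unitary supercuspidal representation. The segment $\nu^{(1-l)/2}\rho,\dots,\nu^{(l-1)/2}\rho$ determines a square-integrable representation $\St(\rho,l)$, and we put $\St(\rho,0)=\one_0$. Every essentially square-integrable representation has the form $\Delta=\nu^e\St(\rho,l)$ with $e=e(\Delta)\in\BR$. A nonzero Jacquet module of $\Delta$ along a standard parabolic subgroup is a tensor product of essentially square-integrable representations. It is obtained by cutting the segment into consecutive pieces and listing them from the highest exponents to the lowest \cite[9.5]{Zel}.

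A \emph{standard module} is a product $\Delta_1\times\cdots\times\Delta_t$ of essentially square-integrable representations with $e(\Delta_1)\geqslant\cdots\geqslant e(\Delta_t)$. Each irreducible $\pi$ is the unique irreducible quotient of a standard module $\lambda(\pi)$, whose factors are unique up to order. If $\pi_1\times\pi_2$ is irreducible, the factors of $\lambda(\pi_1\times\pi_2)$ are those of $\lambda(\pi_1)$ together with those of $\lambda(\pi_2)$ \cite[Proposition 2.3]{Tad90}.

\subsection{Unitary dual of $G_n$}

For a unitary square-integrable $\delta$ and $k\geqslant1$, the Speh representation $\Sp(\delta,k)$ is the irreducible quotient of
\begin{equation}\label{eq:spehstd}
\nu^{(k-1)/2}\delta\times\nu^{(k-3)/2}\delta\times\cdots\times\nu^{(1-k)/2}\delta .
\end{equation}
We put $\Sp(\delta,0)=\one_0$. One has $\Sp(\delta,k)^\vee\cong\Sp(\delta^\vee,k)$ and $\Sp(\one_1,k)=\one_k$.

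By Tadi\'c \cite[Theorem D]{Tad86}, the irreducible unitary representations are exactly the products of Speh representations and of complementary series
\[
\nu^{\alpha}\Sp(\delta,k)\times\nu^{-\alpha}\Sp(\delta,k),\qquad 0<\alpha<1/2 .
\]
The factors commute and are unique up to order. Thus $\pi=\pi_{\mathrm{Ar}}\times\pi_{\mathrm{c}}$, where the \emph{Arthur part} $\pi_{\mathrm{Ar}}$ collects the Speh factors and $\pi_{\mathrm c}$ collects the complementary series.

The following is a special case of \cite[Theorem 1]{LM}.

\begin{prop}\label{prop:kernel}
Let $\delta=\St(\rho,l)$. The kernel of the map from \eqref{eq:spehstd} onto $\Sp(\delta,k)$ is a sum of subrepresentations $\mathcal K_1,\dots,\mathcal K_{k-1}$. Here $\mathcal K_i$ is the standard module obtained from \eqref{eq:spehstd} by replacing the $i$-th and $(i+1)$-st factors with
\[
\nu^{k/2-i}\St(\rho,l+1)\times\nu^{k/2-i}\St(\rho,l-1).
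\]
\end{prop}

\subsection{Derivatives}\label{sec:derivatives}

Let $P_n=G_{n-1}\ltimes U_n$ be the mirabolic subgroup, with $U_n=F^{n-1}$. Let $\psi$ be a nontrivial character of $U_n$ depending only on the last coordinate. For a representation $\sigma$ of $P_{n-1}$, respectively of $G_{n-1}$, one defines representations of $P_n$ by
\[
\Phi^+\sigma=\ind_{P_{n-1}U_n}^{P_n}(\nu^{1/2}\sigma\otimes\psi),\qquad \Psi^+\sigma=\nu^{1/2}\sigma\otimes\one ,
\]
where $\ind$ is unnormalized compact induction.

Let $\pi$ be an irreducible representation of $G_n$, $n\geqslant1$. Its derivatives $\pi^{(i)}$ are representations of $G_{n-i}$ of finite length. Let $\pi^{(h)}$ be the highest nonzero one. Then $\pi|_{P_n}$ has a filtration with successive quotients $(\Phi^+)^{i-1}\Psi^+\pi^{(i)}$, $1\leqslant i\leqslant h$ \cite[3.5]{BZ}. The \emph{highest shifted derivative} of $\pi$ is $\pi^-=\nu^{1/2}\pi^{(h)}$. By convention $\one_0^-=\one_0$.

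\begin{prop}\label{prop:bernstein}
Let $\pi$ be irreducible and unitary.
\begin{enumerate}
\item For $0<i<h$, every irreducible subquotient of $\nu^{1/2}\pi^{(i)}$ has strictly positive central exponent.
\item If $\pi=\prod_j\nu^{\alpha_j}\Sp(\delta_j,k_j)$ is Tadi\'c's decomposition of $\pi$, then $\pi^-=\prod_j\nu^{\alpha_j}\Sp(\delta_j,k_j-1)$. In particular $\pi^-$ is irreducible and unitary.
\end{enumerate}
\end{prop}

Part (1) is due to Bernstein \cite[7.3]{Ber}. Part (2) follows from $\Sp(\delta,k)^-=\Sp(\delta,k-1)$ \cite[Theorem 14]{LM} and the Leibniz rule \cite[4.5]{BZ}. Both are also recalled in \cite[\S1]{MatPJM}.

\section{$(H_{p,q},\mu_a)$-Distinguished Representations}\label{sec:dist}

\subsection{Basic facts}

For $a\in\BR$, let $\mu_a$ be the character $(g_1,g_2)\mapsto\nu(g_1)^a\nu(g_2)^{-a}$ of $H_{p,q}$. Exchanging the two blocks shows that distinction by $(H_{p,q},\mu_a)$ and by $(H_{q,p},\mu_{-a})$ are equivalent. If an irreducible $\pi$ is $(H_{p,q},\mu_a)$-distinguished, then restriction to the center gives
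\begin{equation}\label{eq:center}
E(\pi)=a(p-q).
\end{equation}

For $c\in\{0,1\}$, we say that a representation \emph{has type $c$} if it is $(H_{p,q},\mu_a)$-distinguished for some $p,q,a$ with
\[
|p-q|+2|a|=c .
\]
So type $0$ means distinguished. Type $1$ means that either $p=q$ and $a=\pm1/2$, or $|p-q|=1$ and $a=0$. A representation may have both types, as $\one_0$ does.

We quote three general facts.

\begin{prop}\label{prop:general}
\begin{enumerate}
\item An irreducible distinguished representation is self-dual.
\item If $\pi_1$ and $\pi_2$ are distinguished, then so is $\pi_1\times\pi_2$.
\item If $\sigma_0,\sigma_1,\dots,\sigma_r$ are irreducible and $\sigma_0$ is distinguished (possibly $\sigma_0=\one_0$), then $\sigma_1\times\cdots\times\sigma_r\times\sigma_0\times\sigma_r^\vee\times\cdots\times\sigma_1^\vee$ is distinguished.
\end{enumerate}
\end{prop}

Part (1) is proved in \cite{JR}. Part (2) is the closed orbit construction \cite[Proposition 3.8]{MatBF}. Part (3) is the open orbit construction of Blanc and Delorme \cite{BD}, in the form \cite[Proposition 7.2]{Off}. It is applied to the involution that exchanges the blocks of $\sigma_i$ and $\sigma_i^\vee$ and has trace zero on the middle block.

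\subsection{Square-integrable representations}

We use the following results of Matringe. Let $\Delta$ be essentially square-integrable.
\begin{itemize}
\item If $\Delta$ is $(H_{p,q},\mu_a)$-distinguished with $p,q>0$, then $p=q$ \cite[Theorem 3.1]{MatJNT}.
\item For every $a$, the representation $\Delta$ is $(H_{p,p},\mu_a)$-distinguished if and only if it has a Shalika model \cite[Theorem 2.1]{MatBF2}. So this property does not depend on $a$.
\item If $\St(\rho,l)$ has even degree, it is distinguished if and only if $L(s,\Lambda^2\phi_\rho)$ (for $l$ odd), respectively $L(s,\mathrm{Sym}^2\phi_\rho)$ (for $l$ even), has a pole at $s=0$ \cite[Theorem 6.1]{MatJNT}. Here $\phi_\rho$ is the Langlands parameter of $\rho$.
\end{itemize}

\begin{lem}\label{lem:discrete}
\begin{enumerate}
\item If an essentially square-integrable $\Delta$ has type $c$, then either $\Delta$ is distinguished, or $c=1$ and $\Delta=\one_1$.
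\item For $l\geqslant1$, the representations $\St(\rho,l)$ and $\St(\rho,l+1)$ are not both distinguished.
\end{enumerate}
\end{lem}

\begin{proof}
If $\Delta$ has degree $1$, then $|p-q|=1$, so $c=1$, $a=0$ and $\Delta=\one_1$. Otherwise $p,q>0$, and the first two results show that $\Delta$ is distinguished. Part (2) follows from the third result, because the product of the two $L$-factors is $L(s,\phi_\rho\otimes\phi_\rho)$, which has at most a simple pole at $s=0$.
\end{proof}

\subsection{Distinction of the highest derivative}

Formulas of the next kind go back to Kable \cite{Kab} and Matringe \cite[Proposition 3.1]{MatJNT}. This one appears in \cite[\S3.3]{Yang}. We include a proof, since the exact character matters.

\begin{lem}\label{lem:mirabolic}
Let $p,q\geqslant1$, $n=p+q$, and let $\sigma$ be a smooth representation of $P_{n-1}$. Then
\[
\Hom_{P_n\cap H_{p,q}}(\Phi^+\sigma,\mu_a)\cong\Hom_{P_{n-1}\cap H_{q-1,p}}(\sigma,\mu_{-a-1/2}).
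\]
\end{lem}

\begin{proof}
Conjugate by the permutation matrix in $G_{n-1}$ that exchanges the blocks of sizes $p$ and $q-1$. This turns $(P_n\cap H_{p,q},\mu_a)$ into $(H_{q-1,p}\ltimes U',\mu_{-a})$, where $U'\subset U_n$ is spanned by the first $q-1$ basis vectors.

The space $\Phi^+\sigma$ consists of the compactly supported sections of a $G_{n-1}$-equivariant sheaf on the set of nontrivial characters of $U_n$. The group $U_n$ acts on each stalk by the corresponding character. Taking $U'$-coinvariants therefore amounts to restricting sections to the characters that are trivial on $U'$. These form a single $H_{q-1,p}$-orbit, that of $\psi$, with stabilizer $S=G_{q-1}\times P_p=P_{n-1}\cap H_{q-1,p}$. Hence the left side equals
\[
\Hom_{H_{q-1,p}}\bigl(\ind_S^{H_{q-1,p}}\nu^{1/2}\sigma,\ \mu_{-a}\bigr)\cong\Hom_S(\sigma,\ \nu^{-1/2}\delta_S\,\mu_{-a}).
\]
Since $\delta_S(g_1,g_2)=\nu(g_2)$, we have $\nu^{-1/2}\delta_S=\mu_{-1/2}$.
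\end{proof}

\begin{prop}\label{prop:descent}
If an irreducible unitary representation $\pi$ has type $c$, then $\pi^-$ has type $1-c$.
\end{prop}

\begin{proof}
We may assume that the degree $n$ of $\pi$ is positive. After exchanging the blocks if necessary, $\pi$ is $(H_{p,q},\mu_a)$-distinguished with
\begin{equation}\label{eq:triple}
q-p\in\{0,1\},\qquad a\in\{0,-1/2\},\qquad p+q+2a\equiv c \pmod 2 .
\end{equation}
Some quotient $(\Phi^+)^{i-1}\Psi^+\pi^{(i)}$ of the mirabolic filtration is then distinguished by $(P_n\cap H_{p,q},\mu_a)$.

The substitution $(p,q,a)\mapsto(q-1,p,-a-1/2)$ preserves the conditions \eqref{eq:triple}, and these conditions give $p,q\geqslant1$ as long as $p+q\geqslant2$. So we may apply Lemma~\ref{lem:mirabolic} $i-1$ times. We obtain a triple $(p',q',a')$ satisfying \eqref{eq:triple} such that $\Psi^+\pi^{(i)}$ is distinguished by $(P_{n-i+1}\cap H_{p',q'},\mu_{a'})$. This says that
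\[
\nu^{1/2}\pi^{(i)}\ \text{ is }\ (H_{p',q'-1},\mu_{a'})\text{-distinguished.}
\]

Put $u=p'-(q'-1)\in\{0,1\}$. By \eqref{eq:center}, some irreducible subquotient of $\nu^{1/2}\pi^{(i)}$ has central exponent $a'u\leqslant0$. Proposition~\ref{prop:bernstein} forces $i=h$, and then $a'u=0$ because $\pi^-$ is unitary. Hence $u+2|a'|$ is $0$ or $1$. By \eqref{eq:triple} it is congruent to $c-1$ modulo $2$, so it equals $1-c$.
\end{proof}

\section{Parabolic Orbits and the Geometric Lemma}\label{sec:orbits}

We spell out the geometric lemma for a product of essentially square-integrable representations. The computation is standard; compare \cite{MatBF} and \cite[\S4]{Yang}.

\begin{lem}\label{lem:geometric}
Let $\Delta_1,\dots,\Delta_t$ be essentially square-integrable, and suppose that $\Delta_1\times\cdots\times\Delta_t$ is $(H_{p,q},\mu_a)$-distinguished. Then each $\Delta_i$ has a nonzero Jacquet module $\Delta_{i1}\otimes\cdots\otimes\Delta_{it}$, with factors of degrees $n_{ij}\geqslant0$, and there are integers $p_i,q_i\geqslant0$ with $p_i+q_i=n_{ii}$, such that the following hold with $s_i=p_i-q_i$.
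\begin{enumerate}
\item $\Delta_{ji}\cong\Delta_{ij}^\vee$ for $i\neq j$. In particular $n_{ij}=n_{ji}$.
\item $\sum_i s_i=p-q$.
\item $\Delta_{ii}$ is $(H_{p_i,q_i},\mu_{a_i})$-distinguished, where $a_i=a+\frac12\sum_{j>i}s_j-\frac12\sum_{j<i}s_j$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $H=H_{p,q}$ is the centralizer of $\varepsilon=\mathrm{diag}(I_p,-I_q)$ acting on $V=F^{p+q}$. Consider a flag $0=V_0\subset\cdots\subset V_t=V$ with $\dim V_i/V_{i-1}=\deg\Delta_i$. For $i\leqslant j$, choose a complement $V_{ij}$ of
\[
(V_{i-1}\cap\varepsilon V_j)+(V_i\cap\varepsilon V_{j-1})\quad\text{in}\quad V_i\cap\varepsilon V_j ,
\]
which is $\varepsilon$-stable if $i=j$, and put $V_{ji}=\varepsilon V_{ij}$. Then $V=\bigoplus_{i,j}V_{ij}$, and $V_i$ is the sum of the $V_{kj}$ with $k\leqslant i$. Let $n_{ij}=\dim V_{ij}$, and let $(p_i,q_i)$ be the signature of $\varepsilon$ on $V_{ii}$. Taking the trace of $\varepsilon$ gives (2).

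Let $L=\prod_{i,j}\GL(V_{ij})$, and let $Q$ be the parabolic subgroup with Levi factor $L$ defined by the lexicographic order on the pairs $(i,j)$. The geometric lemma (\cite[5.2]{BZ}, in the form \cite[Theorem 4.2]{Off}) says that, for some flag, the Jacquet module $\bigotimes_{i,j}\Delta_{ij}$ of $\bigotimes_i\Delta_i$ with respect to $L$ is $(L\cap H,\xi\mu_a)$-distinguished, where $\xi=\delta_{Q\cap H}\delta_Q^{-1/2}$. Here
\[
L\cap H\cong\prod_{i<j}\GL(V_{ij})\times\prod_iH_{p_i,q_i},
\]
with $\GL(V_{ij})$ embedded diagonally in $\GL(V_{ij})\times\GL(V_{ji})$ by means of $\varepsilon$. The character $\mu_a$ is trivial on each $\GL(V_{ij})$ and restricts to $\mu_a$ on each $H_{p_i,q_i}$.

It remains to compute $\xi$. The nilradical of the Lie algebra of $Q$ is $\fru=\bigoplus_{\alpha<\beta}\Hom(V_\beta,V_\alpha)$, where $\alpha,\beta$ run over the pairs of indices. Writing $\fru^\varepsilon$ for the part fixed by $\varepsilon$, we have $\xi=|\det_{\fru^\varepsilon}|\,|\det_{\fru}|^{-1/2}$. Let $\bar\alpha$ denote the transpose of the pair $\alpha$.

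The summands with $\bar\alpha>\bar\beta$ do not contribute to $\fru^\varepsilon$. Their sum is a self-dual $(L\cap H)$-module, as one sees from $(\alpha,\beta)\mapsto(\bar\beta,\bar\alpha)$, so they do not contribute to $|\det_\fru|$ either. The remaining summands form an $\varepsilon$-stable space. If $\fru_+$ and $\fru_-$ are its eigenspaces, then $\xi=|\det_{\fru_+}|^{1/2}|\det_{\fru_-}|^{-1/2}$. Two summands exchanged by $\varepsilon$ contribute equally to $\fru_+$ and $\fru_-$. This leaves the summands $\Hom(V_{jj},V_{ii})$ with $i<j$. Splitting $V_{ii}$ and $V_{jj}$ into eigenspaces, we find that such a summand contributes
\[
\mu_{s_j/2}(g_i)\,\mu_{-s_i/2}(g_j),\qquad g_i\in H_{p_i,q_i},\quad g_j\in H_{p_j,q_j}.
\]
Thus $\xi\mu_a$ is trivial on each $\GL(V_{ij})$, $i<j$, and equals $\mu_{a_i}$ on $H_{p_i,q_i}$. This gives (1) and (3).
\end{proof}

\section{Distinction of Standard Modules}\label{sec:standard}

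\begin{prop}\label{prop:standard}
Suppose that a standard module $\Delta_1\times\cdots\times\Delta_t$ has type $c\in\{0,1\}$. Then there is an involution $\tau$ of $\{1,\dots,t\}$ such that $\Delta_{\tau(i)}\cong\Delta_i^\vee$ if $\tau(i)\neq i$, and $\Delta_i$ has type $c$ if $\tau(i)=i$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:geometric} with $|p-q|+2|a|=c$, and put $e_i=e(\Delta_i)$ and $E_{ij}=E(\Delta_{ij})$. Let $C\subset\BR^t$ be the cone of vectors whose partial sums are nonnegative and whose total sum is zero. If $f\in\BR^t$ is strictly decreasing and $v\in C$, then
\begin{equation}\label{eq:abel}
\langle f,v\rangle=\sum_{m<t}(f_m-f_{m+1})(v_1+\cdots+v_m)\geqslant0,
\end{equation}
with equality only for $v=0$. We attach vectors in $C$ to the rows and to the diagonal of the matrix $(E_{ij})$.

\emph{The rows.} Put $x_{ij}=E_{ij}-e_in_{ij}$ and $x_i=(x_{i1},\dots,x_{it})$. Write $\Delta_i=\nu^{e_i}\St(\rho,l)$. By \S\ref{sec:langlands}, the factors $\Delta_{i1},\dots,\Delta_{im}$ together make up the $u$ highest terms of the segment, for some $0\leqslant u\leqslant l$. Summing their exponents gives
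\[
x_{i1}+\cdots+x_{im}=\tfrac12\,u(l-u)\deg\rho .
\]
Hence $x_i\in C$, and $x_i=0$ only if $n_{ij}\neq0$ for exactly one $j$.

\emph{The diagonal.} For $0\leqslant m\leqslant t$, put
\[
y_m=a+\tfrac12\sum_{j>m}s_j-\tfrac12\sum_{j\leqslant m}s_j .
\]
Then $s_i=y_{i-1}-y_i$ and $2a_i=y_{i-1}+y_i$. So \eqref{eq:center} gives $2E_{ii}=y_{i-1}^2-y_i^2$, and the vector $z=(-2E_{11},\dots,-2E_{tt})$ has partial sums $y_m^2-y_0^2$. One of $a$ and $p-q$ is zero, so $|y_0|=|y_t|=c/2\leqslant1/2$. As $y_m\in y_0+\BZ$, it follows that $|y_m|\geqslant|y_0|$ for all $m$. Hence $z\in C$.

\emph{The identity.} Since $E_{ij}=-E_{ji}$ for $i\neq j$, every $f\in\BR^t$ satisfies
\[
\sum_{i,j}(f_i+f_j)E_{ij}=-\langle f,z\rangle .
\]
Substitute $E_{ij}=e_in_{ij}+x_{ij}$, and use $n_{ij}=n_{ji}$ and $\sum_jx_{ij}=0$. The result is
\begin{equation}\label{eq:identity}
\frac12\sum_{i,j}n_{ij}(f_i+f_j)(e_i+e_j)+\sum_i\langle f,x_i\rangle+\langle f,z\rangle=0 .
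\end{equation}
Take $f_i=e_i-i\eta$, with $\eta>0$ so small that $(f_i+f_j)(e_i+e_j)\geqslant0$ for all $i,j$. Since $e_1\geqslant\cdots\geqslant e_t$, the vector $f$ is strictly decreasing. By \eqref{eq:abel} every term of \eqref{eq:identity} is nonnegative, so every term vanishes. Therefore $x_i=0$ for all $i$, and $z=0$.

Let $\tau(i)$ be the unique $j$ with $n_{ij}\neq0$, so that $\Delta_{i,\tau(i)}=\Delta_i$. By Lemma~\ref{lem:geometric}(1), $\tau$ is an involution, and $\Delta_{\tau(i)}\cong\Delta_i^\vee$ if $\tau(i)\neq i$. If $\tau(i)=i$, then $\Delta_i$ is $(H_{p_i,q_i},\mu_{a_i})$-distinguished. Since $z=0$, all the $|y_m|$ equal $c/2$, and
\[
|p_i-q_i|+2|a_i|=|y_{i-1}-y_i|+|y_{i-1}+y_i|=2\max(|y_{i-1}|,|y_i|)=c .
\]
So $\Delta_i$ has type $c$.
\end{proof}

\section{Distinction in the Unitary Dual}\label{sec:unitary}

For an irreducible unitary $\pi$, define $\pi^{\langle0\rangle}=\pi$ and $\pi^{\langle j+1\rangle}=(\pi^{\langle j\rangle})^-$. If $\pi$ is distinguished, Proposition~\ref{prop:descent} shows that $\pi^{\langle j\rangle}$ has type $0$ for even $j$ and type $1$ for odd $j$.

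\subsection{The case of Speh representations}

\begin{proof}[Proof of Theorem~\ref{thm:speh}]
If $\Sp(\delta,k)$ is distinguished, then $\delta=\Sp(\delta,k)^{\langle k-1\rangle}$ has type $0$ or $1$. As $d>1$, Lemma~\ref{lem:discrete}(1) shows that $\delta$ is distinguished.

Conversely, let $\delta=\St(\rho,l)$ be distinguished. Then $\delta$ is self-dual, and the standard module \eqref{eq:spehstd} is distinguished, by parts (1) and (3) of Proposition~\ref{prop:general}. Its period factors through $\Sp(\delta,k)$ provided that none of the modules $\mathcal K_i$ of Proposition~\ref{prop:kernel} is distinguished.

Suppose that $\mathcal K_i$ is distinguished. Its factor $\nu^{k/2-i}\St(\rho,l+1)$ is the only one of its degree. It is therefore fixed by the involution of Proposition~\ref{prop:standard}, and so it is distinguished. By \eqref{eq:center} we have $i=k/2$. Thus $\St(\rho,l+1)$ is distinguished, contrary to Lemma~\ref{lem:discrete}(2).
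\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Suppose that $\pi$ is distinguished. It is self-dual by Proposition~\ref{prop:general}(1). Let $m(\delta,k)$ be the multiplicity of $\Sp(\delta,k)$ in $\pi_{\mathrm{Ar}}$. The uniqueness of Tadi\'c's decomposition gives $m(\delta,k)=m(\delta^\vee,k)$. To obtain \eqref{eq:form}, it suffices to show that $\Sp(\delta,k)$ is distinguished whenever $\delta$ is self-dual and $m(\delta,k)$ is odd.

Fix such $\delta$ and $k$. Let $N_j$ be the number of factors of the standard module $\lambda(\pi^{\langle j\rangle})$ that are isomorphic to $\delta$. By \eqref{eq:spehstd}, the representation $\delta$ occurs in $\lambda(\Sp(\delta,k'))$ once if $k'$ is odd, and not at all if $k'$ is even. It does not occur for the other Speh representations. Nor does it occur for a complementary series, whose factors have $e(\Delta)\notin\frac12\BZ$. By Proposition~\ref{prop:bernstein}(2) and \S\ref{sec:langlands},
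\[
N_j=m(\delta,j+1)+m(\delta,j+3)+\cdots,\qquad\text{so}\qquad m(\delta,k)=N_{k-1}-N_{k+1}.
\]
Hence $N_j$ is odd for $j=k-1$ or $j=k+1$.

For this $j$, let $c\in\{0,1\}$ be congruent to $k-1$ modulo $2$. Then $\pi^{\langle j\rangle}$ has type $c$, and so has its standard module. The involution of Proposition~\ref{prop:standard} permutes the $N_j$ factors isomorphic to the self-dual representation $\delta$, so it fixes one of them. Thus $\delta$ has type $c$. By Lemma~\ref{lem:discrete}(1), either $\delta$ is distinguished, or $\delta=\one_1$ and $k$ is even. In the first case $\Sp(\delta,k)$ is distinguished by Theorem~\ref{thm:speh}. In the second case it is the trivial character of $G_k$ with $k$ even, which is distinguished.

Conversely, suppose that $\pi$ is self-dual and that $\pi_{\mathrm{Ar}}$ has the form \eqref{eq:form}. Then $\pi_{\mathrm c}$ is self-dual. A factor $\nu^\alpha\Sp(\delta,k)\times\nu^{-\alpha}\Sp(\delta,k)$ of $\pi_{\mathrm c}$ with $\delta\cong\delta^\vee$ has the form $\sigma\times\sigma^\vee$, and the other factors of $\pi_{\mathrm c}$ come in dual pairs. So $\pi$ is a product of distinguished Speh representations and of representations $\sigma\times\sigma^\vee$ with $\sigma$ irreducible. It is distinguished by parts (2) and (3) of Proposition~\ref{prop:general}.
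\end{proof}

\begin{rem}
The standard module of $\pi$ alone does not decide the question. For $\pi=\one_3\times\one_1$, the module $\lambda(\pi)=\nu\times\one_1\times\one_1\times\nu^{-1}$ is distinguished. But $\pi^{\langle2\rangle}=\one_1$ has odd degree, so $\pi$ is not distinguished.
\end{rem}

\end{document}
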